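\documentclass{article}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\ \qed\par\medskip}
\newcommand{\TR}{\mathrm{IZF}^{\neg\neg}_{R}}
\newcommand{\TC}{\mathrm{IZF}^{\neg\neg}_{C}}
\newcommand{\Zp}{\mathrm{Z}^{+}}
\newcommand{\safe}{\mathrel{\triangleright}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title{Replacement, Collection, and Second Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intuitionistic ZF with power sets restricted to $\neg\neg$-stable subsets has the strength of ZF when it is based on Collection. We show that when it is based on Replacement it is far weaker: it is equiconsistent with Zermelo set theory plus the existence of $V_\alpha$ for each provable ordinal $\alpha$ of Second Order Arithmetic.
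\end{abstract}

\section{Introduction}

Intuitionistic Zermelo-Fraenkel Set Theory comes in two versions, IZF$_R$ with Replacement \cite{myhill} and IZF$_C$ with Collection. Friedman \cite{friedman} interpreted ZF in the second. His interpretation uses Collection and full Separation, but needs only a part of Power Set. Call $z\subseteq a$ {\it stable} if $\forall x\in a\,(\neg\neg\,x\in z\rightarrow x\in z)$, and consider these axioms, over intuitionistic logic:
\begin{itemize}
\item Extensionality, Pairing, Union, and Strong Infinity (there is a least inductive set, $\omega$)
\item Set Induction (Schema): $\forall x\,(\forall y\in x\;\phi(y)\rightarrow\phi(x))\rightarrow\forall x\;\phi(x)$
\item full Separation (Schema): $\{x\in a\mid\phi(x)\}$ is a set
\item Subset Collection (Schema): for all $a,b$ there is a $c$ such that, for every $u$, if $\forall x\in a\;\exists y\in b\;\phi(x,y,u)$, then
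$$\exists z\in c\;(\forall x\in a\;\exists y\in z\;\phi(x,y,u)\wedge\forall y\in z\;\exists x\in a\;\phi(x,y,u))$$
\item Negative Power Set: the stable subsets of any set form a set.
\end{itemize}
We write $\TR$ and $\TC$ for the theories obtained by adding, respectively,
\begin{itemize}
\item Replacement (Schema): $\forall x\in a\;\exists! y\;\phi\rightarrow\exists b\;\forall x\in a\;\exists y\in b\;\phi$
\item Collection (Schema): $\forall x\in a\;\exists y\;\phi\rightarrow\exists b\;\forall x\in a\;\exists y\in b\;\phi$.
\end{itemize}
Parameters are allowed throughout. Thus $\TC$ is CZF \cite{AR} + full Separation + Negative Power Set, and either theory becomes ZF when Excluded Middle is added.

The strength of these axioms is well understood as long as Collection is present. Lubarsky \cite{lubarsky} showed that CZF + full Separation is equiconsistent with Second Order Arithmetic (SOA). Rathjen \cite{rathjen12} showed that Negative Power Set, which goes back to Gambino \cite{gambino}, adds as much strength to CZF as Power Set does, giving that of Zermelo set theory plus $V_\alpha$ for each $\alpha$ below the Bachmann-Howard ordinal. The two extensions together have the strength of ZF.

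Much less is known about Replacement. It does not imply Collection, by work of Goodman \cite{goodman} and of Friedman and \v S\v cedrov \cite{FS}. In CZF the difference has no effect on consistency strength \cite{rathjen05}. Whether IZF$_R$ is as strong as ZF is an old open problem, and the conjecture that ZF proves its consistency is usually attributed to Friedman. The theorem below settles the corresponding question for Negative Power Set, and gives the exact strength.

Let Z be classical Zermelo set theory. A {\it provable well-ordering} is a primitive recursive ordering $\prec$ of $\omega$ which SOA proves to be a well-ordering; its order type is a {\it provable ordinal}. Let $\Zp$ be Z together with the following axiom for each provable well-ordering:
$$\mbox{there is a function $F$ on $\omega$ such that } F(n)=\bigcup_{m\prec n}\mathcal P(F(m))\mbox{ for all }n.\eqno(V_\prec)$$
Markov's Principle (MP) is the schema
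$$\forall n\in\omega\;(\phi\vee\neg\phi)\rightarrow(\neg\neg\exists n\in\omega\;\phi\rightarrow\exists n\in\omega\;\phi).$$

\begin{theorem}\label{main}
The theories $\TR$, $\TR+\mathrm{MP}$, and $\Zp$ are equiconsistent.
\end{theorem}

The reductions are primitive recursive transformations of derivations. If $\lambda$ is the supremum of the provable ordinals, which is a recursive ordinal, then $V_\lambda$ is a model of $\Zp$. Since $\TC$ proves every $\Pi^0_1$ theorem of ZF (see section 3), we obtain:

\begin{corollary}
ZF proves the consistency of $\TR$, and so does $\TC$.
\end{corollary}

So the use of Collection in Friedman's interpretation is not an accident of his method. Over the other axioms that he needs, no interpretation of ZF can make do with Replacement (if ZF is consistent), and the strength falls all the way to a recursive level of the cumulative hierarchy. This contrasts with two settings in which the strength of ZF is reached without Collection: Powell's \cite{powell}, which adds an axiom of double complements, and Carneiro's \cite{carneiro}, a type theory with Excluded Middle. The problem for IZF$_R$ itself, with unrestricted Power Set, is not solved here; we return to it at the end.

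The main step is a realizability model in two layers, in the manner of Kreisel's modified realizability \cite{kreisel}. One layer is Lubarsky's interpretation of sets as well-founded trees of integers \cite{lubarsky}, changed so that realizers may diverge. The other consists of names as in McCarty \cite{mccarty}, each confined to one of those trees. The names provide power sets, and the trees keep the ranks small. The new point is the treatment of Replacement. A realizer for the uniqueness of $y$ is a program which carries $y$ into every tree on which a witness could live, and hence into the intersection of those trees.

\section{Interpreting $\TR$ + MP in $\Zp$}

Fix a derivation in $\TR$ + MP. We will define in $\Zp$ a realizability relation under which every line of that derivation is realized and $\bot$ is not.

NOTATION: The result of applying the $e^{th}$ partial recursive function to $n$ is $e\cdot n$, with association to the left. For a possibly undefined expression $p$, $\lambda n.p$ is an index for the partial function it describes; this index is always defined. We use a recursive pairing bijection $\pr{\;,\;}$ with projections $e_0,e_1$, and put $e^-=\pr{e_1,e_0}$. The letter $d$ is reserved for an index of the nowhere defined function. Bounded quantifiers are taken as primitive, and $\neg\phi$ is $\phi\rightarrow\bot$.

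The first layer is defined within SOA. A {\it shape} is a non-empty tree of finite sequences of integers with no infinite branch. For a shape $S$, let $I(S)$ be the set of $n$ such that the one-term sequence $(n)$ is in $S$, and let $S[n]$ be the subtree of $S$ above $(n)$. (For $n\notin I(S)$ let it be the one-point tree.) By comprehension, we can argue by induction on shapes for any formula. Any definable family of shapes indexed by a set of integers is the family of subtrees $S[n]$ of a unique shape $S$. We say that $S$ {\it has $S[n]$ at $n$}.

We define ``$e$ is {\it safe} for $\phi$'', written $e\safe\phi$, for formulas with shapes as parameters. For a possibly undefined expression $p$, $p\safe\phi$ means that {\it if} $p$ is defined then its value is safe for $\phi$.
\begin{itemize}
\item nothing is safe for $\bot$
\item $e\safe\phi\wedge\psi$ iff $e_0\safe\phi$ and $e_1\safe\psi$
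\item $e\safe\phi\vee\psi$ iff either $e_0=0$ and $e_1\safe\phi$, or $e_0=1$ and $e_1\safe\psi$
\item $e\safe\phi\rightarrow\psi$ iff $e\cdot f\safe\psi$ whenever $f\safe\phi$
\item $e\safe\forall x\in S\;\phi(x)$ iff $e\cdot n\safe\phi(S[n])$ for all $n\in I(S)$
\item $e\safe\exists x\in S\;\phi(x)$ iff $e_0\in I(S)$ and $e_1\safe\phi(S[e_0])$
\item $e\safe\forall x\;\phi(x)$ iff $e\safe\phi(S)$ for every shape $S$
\item $e\safe\exists x\;\phi(x)$ iff $e\safe\phi(S)$ for some shape $S$
\item $S\in T$ is treated as $\exists y\in T\;S=y$, and $S=T$ as $(\forall x\in S\;x\in T)\wedge(\forall y\in T\;y\in S)$.
\end{itemize}
The last clause is a recursion along $S$ and $T$. So for each $\phi$ safety is expressed by a formula of SOA. Note that $e\safe S=T$ iff $e^-\safe T=S$, and that $d$ is safe for every implication.

\begin{lemma}\label{meet}
(SOA) Let $\mathcal C$ be a non-empty definable class of shapes, and $T^*$ its intersection. Then $T^*$ is a shape, and if $e\safe S=T$ for all $T\in\mathcal C$, then $e\safe S=T^*$.
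\end{lemma}

\begin{proof}
$T^*$ exists by comprehension, and is a non-empty subtree of a shape. For $m\in I(T^*)$, $T^*[m]$ is the intersection of the $T[m]$, $T\in\mathcal C$. We use induction on $S$, proving the claim simultaneously for the classes obtained by passing to the subtrees above any one node of $T^*$.

Suppose $n\in I(S)$ and $e_0\cdot n=\pr{m,f}$. For every $T\in\mathcal C$ we have $m\in I(T)$ and $f\safe S[n]=T[m]$. So $m\in I(T^*)$, and inductively $f\safe S[n]=T^*[m]$.

Suppose $m\in I(T^*)$ and $e_1\cdot m=\pr{n,f}$. For every $T\in\mathcal C$, of which there is at least one, we have $n\in I(S)$ and $f^-\safe S[n]=T[m]$. Inductively $f^-\safe S[n]=T^*[m]$, that is, $f\safe T^*[m]=S[n]$.
\end{proof}

To obtain the exact bound, the second layer will use only shapes given by terms, and only provable facts about them. Items 5--11 below introduce a constant shape and some operations on shapes, all defined in SOA from safety alone. Our derivation calls for finitely many of them. A {\it term} is a closed expression built from these and the operations $t\mapsto t[n]$, $n\in\omega$. Terms are coded by integers. SOA defines the value of a term, by means of a finite sequence of values for its subterms, and proves by induction that each term has a unique value, which is a shape. A statement about particular terms is understood as the sentence of SOA saying the same of their values.

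Let $\Gamma$ be a finite set of theorems of SOA containing:
\begin{itemize}
\item enough arithmetic to prove all true $\Sigma^0_1$ sentences;
\item the facts just stated about values of terms, and their recursion equations;
\item the clauses defining safety, for the finitely many formulas involved; and
\item the universal closures of the assertions about shapes, safety, and particular indices made in this section, for the axioms and inferences of our derivation.
\end{itemize}
None of these mentions $\Gamma$, so there is no circularity. Write $\Box A$ for ``$\Gamma$ proves $A$''. We identify terms $s$ and $t$ when $\Box(s=t)$.

(On a first reading one may let the terms be all shapes and read $\Box A$ as $A$. Apart from Lemma \ref{small}, which is then not needed, everything below goes through in ZF and yields a model whose names lie in $V_{\omega_1}$. That is already enough for the Corollary.)

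By recursion, let
$$D(t)=\mathcal P(\{(n,y)\mid \Box(n\in I(t))\mbox{ and }y\in D(t[n])\}).$$
A {\it name} is a pair $X=(t,x)$ with $x\in D(t)$, and its shape is $|X|=t$. If $(n,y)\in x$, we call the name $Y=(t[n],y)$ an {\it $n$-member} of $X$. There may be many $n$-members for a single $n$, but they all have the same shape. The {\it full} name of shape $t$ is the one with $x$ as large as possible.

\begin{lemma}\label{small}
$\Zp$ proves that $D$ is well defined and that the names form a set.
\end{lemma}

\begin{proof}
Consider the primitive recursive tree of sequences
$$(t,(n_1,\pi_1),\dots,(n_k,\pi_k)),$$
where $t$ is a term and $\pi_j$ is a proof from $\Gamma$ of $n_j\in I(t[n_1]\cdots[n_{j-1}])$. SOA proves the uniform reflection schema for each of its finite subtheories \cite{KL}. Hence it proves that an infinite branch of this tree would give an infinite branch through the value of some term, which is impossible. So the Kleene-Brouwer ordering of the tree has a provable ordinal $\alpha$ as its type.

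It follows that the relation along which $D$ is defined is well-founded, each $t$ having some rank $\rho(t)<\alpha$. The ordinal $\omega+\omega\cdot\alpha+1$ is also provable, so $\Zp$ has the hierarchy up to $V_{\omega+\omega\cdot\alpha}$. Inductively $D(t)\subseteq V_{\omega+\omega\cdot\rho(t)+1}$. Thus the recursion takes place within a given set, and Z suffices to carry it out.
\end{proof}

For a formula with names as parameters, $e\Vdash\phi(\vec X)$ holds when $\Box(e\safe\phi(|\vec X|))$ and, in addition, the appropriate condition below is met. This time $p\Vdash\phi$ requires $p$ to be defined.
\begin{itemize}
\item for $\bot$: never
\item for $\phi\wedge\psi$ and $\phi\vee\psi$: as for safety, with $\Vdash$ in place of $\safe$
\item for $\phi\rightarrow\psi$: $e\cdot f\Vdash\psi$ whenever $f\Vdash\phi$
\item for $\forall x\in X\;\phi(x)$: $e\cdot n\Vdash\phi(Y)$ for every $n$ and every $n$-member $Y$ of $X$
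\item for $\exists x\in X\;\phi(x)$: $e_1\Vdash\phi(Y)$ for some $e_0$-member $Y$ of $X$
\item for $\forall x\;\phi(x)$ and $\exists x\;\phi(x)$: $e\Vdash\phi(X)$ for every, respectively some, name $X$
\item $X\in Y$ and $X=Y$ are unfolded as before.
\end{itemize}
Again $e\Vdash X=Y$ iff $e^-\Vdash Y=X$. If $\phi$ has no realizer then $d\Vdash\neg\phi$, and otherwise $\neg\phi$ has no realizer. Consequently $\neg\neg\phi$ has a realizer iff $\phi$ does, and in that case $d$ is one.

Provable safety passes down through these clauses. For example, if $\Box(e\safe\phi\rightarrow\psi)$, $f\Vdash\phi$, and $e\cdot f=g$, then $\Box(g\safe\psi)$, because $e\cdot f=g$ is a true $\Sigma^0_1$ sentence. The only exception is the unbounded existential quantifier, where the shape of the witness must be specified. So to realize a statement it is enough to prove in SOA that the proposed index is safe, giving the shapes of the witnesses explicitly, and then to check the additional conditions.

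For a name $Y$ and a term $t$, define by recursion the name $Y\upharpoonright t$ of shape $t$. If $\Box(m\in I(t))$, its $m$-members are the names $Y'\upharpoonright t[m]$, for $Y'$ an $m$-member of $Y$. It has no other members. The next lemma is what connects the two layers.

\begin{lemma}\label{prune}
If $e\Vdash X=Y$ and $\Box(e\safe|X|=t)$, then $e\Vdash X=Y\upharpoonright t$.
\end{lemma}

\begin{proof}
By induction on $X$. Provable safety is assumed, so only the additional conditions are at issue.

Let $X'$ be an $n$-member of $X$. Then $e_0\cdot n=\pr{m,f}$ with $f\Vdash X'=Y'$ for some $m$-member $Y'$ of $Y$. From $\Box(e\safe|X|=t)$ and $\Box(n\in I(|X|))$ we get $\Box(m\in I(t))$ and $\Box(f\safe|X'|=t[m])$. So $Y'\upharpoonright t[m]$ is an $m$-member of $Y\upharpoonright t$, and inductively $f\Vdash X'=Y'\upharpoonright t[m]$.

Conversely, take an $m$-member $Y'\upharpoonright t[m]$ of $Y\upharpoonright t$, where $Y'$ is an $m$-member of $Y$. Then $e_1\cdot m=\pr{n,f}$ with $f^-\Vdash X'=Y'$ for some $n$-member $X'$ of $X$. Since $\Box(m\in I(t))$, we have $\Box(f^-\safe|X'|=t[m])$. Inductively $f^-\Vdash X'=Y'\upharpoonright t[m]$, as required.
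\end{proof}

We turn to the axioms. Formulas with free variables are identified with their universal closures. Since we will have Separation, it is enough in Pairing, Union, and Negative Power Set to find a set containing the required elements.

\begin{enumerate}
\item intuitionistic logic

The usual indices work \cite{mccarty}. Those for the propositional axioms are made from application, pairing, projection, and definition by cases. Each of these takes safe inputs to a safe output if it converges, and takes realizers to realizers. The quantifier axioms are realized by $\lambda e.e$, and the two quantifier rules leave the realizer unchanged. For modus ponens, the application of one realizer to the other converges, as there is at least one name.

\item equality axioms and bounded quantifiers

By the Recursion Theorem choose $\id$ with $\id_0\cdot n=\id_1\cdot n=\pr{n,\id}$. Induction on shapes shows that $\id$ is safe for $x=x$, and induction on names shows that it is a realizer. Symmetry is given by $e\mapsto e^-$. For transitivity, choose a total recursive $c$ such that $c(e,f)_1=c(f^-,e^-)_0$, and such that $c(e,f)_0\cdot n$ computes $e_0\cdot n=\pr{m,g}$, then $f_0\cdot m=\pr{k,h}$, and returns $\pr{k,c(g,h)}$. By induction on $y$, in either layer, $c$ takes indices for $x=y$ and $y=z$ to one for $x=z$.

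From $e$ for $x=y$ and $\pr{n,g}$ for $y\in z$ we get $\pr{n,c(e,g)}$ for $x\in z$. From $\pr{n,g}$ for $x\in y$ and $e$ for $y=z$ we get $\pr{k,c(g,h)}$ for $x\in z$, where $e_0\cdot n=\pr{k,h}$.

Substitution of equals in any formula now follows by induction on formulas, together with the equivalence of the bounded quantifiers with their usual readings. Indeed, an index $e$ for $\forall x\,(x\in a\rightarrow\phi)$ gives $\lambda n.e\cdot\pr{n,\id}$ for $\forall x\in a\;\phi$. In the other direction, given $e$ for $\forall x\in a\;\phi$ and $\pr{n,g}$ for $x\in a$, substitute along $g$ in $e\cdot n$. Likewise $\pr{n,f}$ for $\exists x\in a\;\phi$ gives $\pr{\pr{n,\id},f}$ for $\exists x\,(x\in a\wedge\phi)$, and from $\pr{\pr{n,g},f}$ we return by substituting along $g$ in $f$. These conversions are valid in both layers.

\item extensionality

In its bounded form this is the definition of equality.

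\item set induction

Choose $h$ with $h\cdot e\simeq e\cdot(\lambda n.h\cdot e)$. Let $e$ be safe for the antecedent. If $h\cdot e\safe\phi(S[n])$ for all $n\in I(S)$, then $\lambda n.h\cdot e\safe\forall y\in S\;\phi(y)$, and so $h\cdot e\safe\phi(S)$. By induction both statements hold for all $S$. Now let $e$ realize the antecedent. If $h\cdot e\Vdash\phi(Y)$ for all members $Y$ of $X$, then $\lambda n.h\cdot e\Vdash\forall y\in X\;\phi(y)$, so $h\cdot e$ is defined and realizes $\phi(X)$. By induction on names, $h$ realizes the axiom.

\item pairing

Let $\mathrm{Pair}(S,T)$ have $S$ at 0 and $T$ at 1. Then $\pr{\pr{0,\id},\pr{1,\id}}$ is safe for $S\in\mathrm{Pair}(S,T)\wedge T\in\mathrm{Pair}(S,T)$. It realizes $X\in B\wedge Y\in B$, where $B$ is the full name of shape $\mathrm{Pair}(|X|,|Y|)$.

\item union

Let $\mathrm{Un}(S)$ have $S[n][m]$ at $\pr{n,m}$, for $n\in I(S)$ and $m\in I(S[n])$. The index $\lambda n.\lambda m.\pr{\pr{n,m},\id}$ is safe for $\forall y\in S\;\forall z\in y\;z\in\mathrm{Un}(S)$. It realizes the same statement for a name $A$ and the full name of shape $\mathrm{Un}(|A|)$.

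\item strong infinity and Markov's Principle

Let $N$ be the shape consisting of the strictly decreasing sequences, so that $I(N[n])=\{m\mid m<n\}$ and $N[n][m]=N[m]$ for $m<n$. Let $\bar n$ have shape $N[n]$, with $\bar m$ as its only $m$-member for each $m<n$. Let $\bar\omega$ have shape $N$, with $\bar n$ as its only $n$-member. The name $\bar0$ is empty. The statements $\bar n\in\overline{n+1}$, $\bar n\subseteq\overline{n+1}$, and $\forall x\in\overline{n+1}\,(x\in\bar n\vee x=\bar n)$ are realized using only $\id$ and a comparison of the input with $n$, and the same indices are safe for the corresponding shapes. So it is realized that $\bar\omega$ is inductive and that each of its elements is empty or the successor of an element. By Set Induction such a set is the least inductive set.

For MP, given $f$ for the first hypothesis and $g$ for the second, compute $f\cdot0,f\cdot1,\dots$ until $(f\cdot n)_0=0$, and return $\pr{n,(f\cdot n)_1}$. If $f$ is safe then so is any output. If $f$ and $g$ are realizers then every $f\cdot n$ is defined, and some $\phi(\bar n)$ has a realizer. For that $n$, $\neg\phi(\bar n)$ has none, so the search stops. Its output is a realizer.

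\item full separation

Here and in item 11 the parameters of $\phi$ are suppressed; their shapes are further arguments of the operation being defined. Let $\mathrm{Sep}_\phi(S)$ have $S[n]$ at $\pr{n,f}$ whenever $n\in I(S)$ and $f\safe\phi(S[n])$. Then
$$\pr{\lambda k.\pr{\pr{k_0,\id},k_1},\;\lambda n.\lambda f.\pr{\pr{n,f},\id}}$$
is safe for
$$\forall x\in b\;(x\in a\wedge\phi(x))\;\wedge\;\forall x\in a\;(\phi(x)\rightarrow x\in b)$$
at $a=S$, $b=\mathrm{Sep}_\phi(S)$. Given a name $A$, let $B$ have shape $\mathrm{Sep}_\phi(|A|)$, and let its $\pr{n,f}$-members be the $n$-members $X$ of $A$ with $f\Vdash\phi(X)$. This is a name, because realizers are provably safe. The index above realizes the statement at $A,B$.

\item subset collection

Let $\mathrm{Sub}(S,T)$ have a shape $C_f$ at each integer $f$, where $C_f$ has $T[m]$ at $n$ whenever $n\in I(S)$, $f\cdot n$ is defined, and $m=(f\cdot n)_0\in I(T)$. For names $A,B$, the witness $c$ will be the full name of shape $\mathrm{Sub}(|A|,|B|)$. Given $f$ for the hypothesis, return $\pr{f,\pr{g,g}}$, where $g=\lambda n.\pr{n,(f\cdot n)_1}$.

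Suppose $f\safe\forall x\in S\;\exists y\in T\;\phi(x,y,U)$. Then $I(C_f)$ consists of the $n\in I(S)$ for which $f\cdot n$ is defined, and for these $(f\cdot n)_1\safe\phi(S[n],C_f[n],U)$. So $g$ is safe for both halves of the conclusion at $z=C_f$.

Suppose $f$ is a realizer, $U$ now being a name. Take for $z$ the $f$-member of $c$ whose $n$-members are those $(f\cdot n)_0$-members $Y$ of $B$ such that $(f\cdot n)_1\Vdash\phi(X,Y,U)$ for some $n$-member $X$ of $A$. Then $g$ realizes both halves.

\item negative power set

We realize
$$\exists b\;\forall z\;[\forall x\in z\;x\in a\rightarrow(\forall x\in a\;(\neg\neg\,x\in z\rightarrow x\in z)\rightarrow z\in b)].$$
For a name $A$, the witness is the full name $B$ of shape $\mathrm{Pair}(|A|,|A|)$. Its 0-members are all the names of shape $|A|$. Given $f$ and $g$ for the two hypotheses, return $\pr{0,e}$, where
$$e=\pr{f,\;\lambda n.g\cdot n\cdot d}.$$

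Suppose $f$ and $g$ are safe at $a=S$, $z=T$. As $d$ is safe for every negation, $g\cdot n\cdot d\safe S[n]\in T$ for all $n\in I(S)$. Therefore $e\safe T=S$, and $\pr{0,e}\safe T\in\mathrm{Pair}(S,S)$.

Suppose $f$ and $g$ are realizers at $a=A$, $z=Z$. Let $Z'$ have shape $|A|$, and let its $n$-members be those $n$-members $X$ of $A$ for which $X\in Z$ has a realizer. We check that $e\Vdash Z=Z'$. If $W$ is an $m$-member of $Z$, then $f\cdot m=\pr{n,h}$ with $h\Vdash W=X$ for some $n$-member $X$ of $A$. Since $\pr{m,h^-}\Vdash X\in Z$, this $X$ is an $n$-member of $Z'$, and so $f\cdot m\Vdash W\in Z'$. If $X$ is an $n$-member of $Z'$, then $d\Vdash\neg\neg\,X\in Z$, and so $g\cdot n\cdot d\Vdash X\in Z$. Hence $\pr{0,e}\Vdash Z\in B$.

\item replacement

Let $\theta(x,y)$ be $\phi(x,y)\wedge\forall y'\,(\phi(x,y')\rightarrow y=y')$. Replacement for $\phi$ follows from
$$\exists b\;\forall x\in a\;\forall y\;(\theta(x,y)\rightarrow y\in b),$$
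and we claim that this is realized by
$$\lambda n.\lambda w.\pr{\pr{n,w},\;w_1\cdot w_0}.$$
For a shape $S$, $n\in I(S)$, and any integer $w$, let
$$\mathcal C(n,w)=\{T\mid w\safe\theta(S[n],T)\}.$$
Let $\mathrm{Rep}_\phi(S)$ have $\bigcap\mathcal C(n,w)$ at $\pr{n,w}$ whenever this class is non-empty.

For safety, suppose $n\in I(S)$, $w\safe\theta(S[n],T)$, and $w_1\cdot w_0=e$. Then $T\in\mathcal C(n,w)$. For any $T'\in\mathcal C(n,w)$ we have $w_0\safe\phi(S[n],T')$, by the choice of $T'$, and $w_1\safe\phi(S[n],T')\rightarrow T=T'$, by the choice of $T$. So the one integer $e$ is safe for $T=T'$ for all such $T'$. By Lemma \ref{meet},
$$\pr{n,w}\in I(\mathrm{Rep}_\phi(S))\quad\mbox{and}\quad e\safe T=\mathrm{Rep}_\phi(S)[\pr{n,w}].\eqno(*)$$
This says that the output is safe for $T\in\mathrm{Rep}_\phi(S)$.

Now let $A$ be a name, and $B$ the full name of shape $\mathrm{Rep}_\phi(|A|)$. Suppose $X$ is an $n$-member of $A$ and $w\Vdash\theta(X,Y)$. Taking $Y$ itself for $y'$, we see that $e=w_1\cdot w_0$ is defined and realizes $Y=Y$. Put $t=|B|[\pr{n,w}]$. The three suppositions which led to $(*)$ hold under $\Box$, with $S=|A|$ and $T=|Y|$. Hence $\Box(\pr{n,w}\in I(|B|))$ and $\Box(e\safe|Y|=t)$. By Lemma \ref{prune},
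$$e\Vdash Y=Y\upharpoonright t.$$
As $B$ is full, $Y\upharpoonright t$ is an $\pr{n,w}$-member of $B$. So $\pr{\pr{n,w},e}\Vdash Y\in B$.
\end{enumerate}

By Lemma \ref{small}, all of this takes place in $\Zp$. A derivation of $\bot$ in $\TR$ + MP therefore yields a proof in $\Zp$ that $\bot$ is realized, and with it a contradiction in $\Zp$.

It may help to see why item 11 does not extend to Collection. A name can have uncountably many $n$-members $X$. A single $w$ may realize $\phi(X,Y)$ for each of them with a different $Y$, and the shapes of these $Y$ need not have bounded rank. Without uniqueness there is no program $e$ to move them all onto one tree.

\section{Interpreting $\Zp$ in $\TR$}

We need transfinite recursion along provable well-orderings, and a negative interpretation under which stable power sets become power sets. Both are obtained by known methods.

Let HAS be intuitionistic second order arithmetic. By full Separation it holds of $\omega$ and its subsets in $\TR$. Call $A\subseteq\omega$ {\it progressive} for $\prec$ if $n\in A$ whenever all $m\prec n$ are in $A$. The proof of the next lemma lets the meaning of $\bot$ vary over a Kripke model, a device used by Coquand and Hofmann \cite{CH} and Avigad \cite{avigad}.

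\begin{lemma}\label{ti}
If $\prec$ is a provable well-ordering, then HAS proves that every progressive set is all of $\omega$.
\end{lemma}

\begin{proof}
That $\prec$ is a linear ordering is a $\Pi^0_1$ theorem of SOA, and so of HAS. Work in HAS. Let $A$ be progressive, and let $P=\{n\mid\forall m\preceq n\;m\in A\}$. Then $P$ is progressive and closed downwards.

Define a Kripke model for minimal logic whose nodes are the integers, with $m$ later than $n$ when $m\preceq n$. The first order part is standard at every node. Set variables range over the $W\subseteq\omega\times\omega$ which are closed downwards in the second coordinate, and $n$ forces $k\in W$ iff $(k,n)\in W$. A node forces $\bot$ iff it is in $P$. The axioms of arithmetic, including induction and comprehension, are forced. The G\"odel-Gentzen translation of any theorem of SOA is derivable from these in minimal logic, and so is forced too. Let $G=\{(k,n)\mid n\preceq k\}$. Applying this to $\prec$-induction for the complement of $G$, every node forces
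$$\forall k\,[\forall m\,(\neg\neg\,m\prec k\rightarrow\neg\,m\in G)\rightarrow\neg\,k\in G]\;\rightarrow\;\forall k\;\neg\,k\in G.$$

To verify the antecedent, suppose that $n$ forces both $\forall m\,(\neg\neg\,m\prec k\rightarrow\neg\,m\in G)$ and $k\in G$. Any $m\prec n$ is later than $n$, satisfies $m\prec k$, and forces $m\in G$. So it forces $\bot$, that is, $m\in P$. As $P$ is progressive, $n$ forces $\bot$, as required.

Therefore each $n$ forces $\neg\,n\in G$. It also forces $n\in G$, so $n\in P\subseteq A$.
\end{proof}

The negative interpretation is essentially Friedman's \cite{friedman}. In $\TR$ define
$$x\approx y\;\leftrightarrow\;(\forall u\in x\;\neg\neg\exists v\in y\;u\approx v)\wedge(\forall v\in y\;\neg\neg\exists u\in x\;u\approx v),$$
and let $x\eps y$ be $\neg\neg\exists v\in y\;x\approx v$. To justify the definition, fix a transitive set $c$ and define $x\mapsto\{y\in c\mid x\approx y\}$ by $\in$-recursion; the outcome does not depend on $c$. Transitive closures and $\in$-recursion require only Replacement \cite{AR}. By Set Induction $\approx$ is an equivalence relation, and $\eps$ respects it on both sides. Both relations are stable under double negation.

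Let $\phi^*$ result from $\phi$ by replacing $=$ and $\in$ with $\approx$ and $\eps$, and prefixing $\neg\neg$ to each disjunction and existential quantifier. Each $\phi^*$ is stable and respects $\approx$, so the translation validates classical logic with equality. For the same reason $(\forall x\in a\;\phi)^*$ is equivalent to $\forall x\in a\;\phi^*$, and $(\exists x\in a\;\phi)^*$ to $\neg\neg\exists x\in a\;\phi^*$.

These equivalences give the translations of Extensionality and Set Induction, and show that the actual pairs, unions, and successors serve as such in the interpretation. Separation is witnessed by $\{x\in a\mid\phi^*(x)\}$. By induction on $\omega$, the actual $\omega$ is the least inductive set of the interpretation, and $m\approx n$ iff $m=n$ for $m,n\in\omega$. The actual graph of a primitive recursive function then satisfies its recursion equations in the interpretation, so primitive recursive relations keep their meaning.

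Let $\mathcal P^{\neg\neg}(a)$ be the set of stable subsets of $a$. Each of its elements $z$ satisfies $(z\subseteq a)^*$. Conversely, if $(z\subseteq a)^*$, then $z\approx\{x\in a\mid x\eps z\}$, which is a stable subset of $a$. So $\mathcal P^{\neg\neg}(a)$ is the power set of $a$ in the interpretation, and all of Z is interpreted.

Finally let $\prec$ be a provable well-ordering. Lemma \ref{ti} and full Separation give induction along $\prec$ for all formulas. With Replacement, the usual argument for transfinite recursion then produces a function $F$ on $\omega$ such that
$$F(n)=\bigcup_{m\prec n}\mathcal P^{\neg\neg}(F(m)).$$
By the last two paragraphs, $F$ witnesses the translation of $(V_\prec)$. Thus $\TR$ interprets $\Zp$, and Theorem \ref{main} is proved.

In $\TC$ the same translation interprets ZF. Given $\forall x\in a\;\neg\neg\exists y\;\phi^*$, apply Collection on the set $\{x\in a\mid\exists y\;\phi^*\}$ to obtain a $b$ with $\forall x\in a\;\neg\neg\exists y\in b\;\phi^*$. Since $\Pi^0_1$ sentences are equivalent to their translations, this supplies the fact used for the Corollary.

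We close with unrestricted Power Set. IZF$_R$ has a set model of HAS, and so proves uniform reflection for it. As Lemma \ref{ti} is effective, IZF$_R$ proves induction along the sum of all the provable well-orderings, and the argument above interprets in it Z together with a set model of $\Zp$. Hence IZF$_R$ proves the consistency of $\TR$. So over Replacement and full Separation, unlike over Collection, Power Set is strictly stronger than Negative Power Set. Whether it is strong enough to reach ZF remains open.

\end{document}
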